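\documentclass[11pt,letterpaper,reqno]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}{Claim}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\dif}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\RSA}{\textsc{rsa}}

\begin{document}
\title{Percolation meets jamming for random sequential\\ adsorption of long rods on the square lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Straight rods of $k$ sites arrive at random on the square lattice and stick whenever they overlap no earlier rod. The deposit has two characteristic densities: the percolation threshold, at which an infinite cluster forms, and the jamming coverage, at which no further rod fits. Their behavior for large $k$ has been debated since the 1990s on the basis of simulations. We prove that both converge as $k\to\infty$, and that they have the same limit. The limit is expressed through a continuum process of axis-parallel needles and R\'enyi's parking function. In particular, the ratio of the two densities, once conjectured to be a universal constant near $0.62$, tends to $1$.
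\end{abstract}

\section{Introduction}

Random sequential adsorption (\RSA) is the standard model for the irreversible deposition of proteins, colloids and polymers on a surface; see \cite{Evans} for a survey. For elongated conducting particles two questions are central: how much of the surface do the particles eventually cover, and at which coverage do they start to connect it? A basic model for both questions is the deposition of straight $k$-mers on the square lattice.

The model is as follows. A \emph{rod} is a set of $k$ consecutive sites in a row or a column of $\Z^2$. Each rod carries an independent Poisson clock of rate $1/k$. The lattice starts empty, and a rod whose clock rings is accepted if it is disjoint from all rods accepted earlier. The fate of a rod is determined by the chains of overlapping rods that start from it and have decreasing first ring times. These involve finitely many rods almost surely, so the process is well defined for all $t\in[0,\infty]$; compare \cite{Penrose}. Let $\theta_k(t)$ be the probability that a given site is occupied at time $t$. A \emph{cluster} is a nearest-neighbor component of occupied sites. Let $t_k\in[0,\infty]$ be the infimum of the times at which an infinite cluster exists with positive probability. The \emph{jamming coverage} and the \emph{percolation threshold} are
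\begin{equation}
J_k=\theta_k(\infty),\qquad p_k=\theta_k(t_k).
\end{equation}

What is known about these quantities for long rods comes almost entirely from simulations. The jamming coverage was studied in \cite{MS,Bonnier}, and Bonnier et al.~\cite{Bonnier} extrapolated it to a limit near $0.66$. Leroyer and Pommiers \cite{LP} found that $p_k$ first decreases and then increases with $k$. Vandewalle, Galam and Kramer \cite{VGK} proposed that $p_k/J_k$ is a universal constant near $0.62$. Kondrat and P\k{e}kalski \cite{KP} observed instead that this ratio grows slowly, and an extrapolation of the growth led to the conjecture that very long rods jam without percolating \cite{TLL}. Kondrat, Koza and Brzeski \cite{KKB} refuted that conjecture by proving that, in any jammed configuration of a finite square, every cluster connects two opposite sides. Theirs is the closest rigorous result. It shows that the jammed state percolates, but does not say how much earlier percolation begins. Simulations have since reached $k=2^{17}$ and found yet another large-$k$ regime \cite{SBT}. To our knowledge, neither $J_k$ nor $p_k$ has been proved to converge.

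In this paper we prove that $J_k$ and $p_k$ converge to a common limit. Our approach separates two time scales. On the fast scale, the competition between the two orientations divides the plane into domains. On the slow scale, each row or column of a domain fills up as a solvable one-dimensional parking process. We then show that the two orientations touch too rarely to connect the resulting stacks of parallel rods.

Section~\ref{sec:needles} introduces the continuum model for the fast scale, and Section~\ref{sec:results} states the results. The proofs occupy Sections~\ref{sec:coverage}--\ref{sec:lanes}, and Section~\ref{sec:discussion} discusses what remains open.

\section{Axis-parallel needles}\label{sec:needles}

Shrink the lattice by a factor $k$ and put $s=kt$. On this scale rods become unit segments without width, and parallel rods no longer collide. This leads to the \emph{needle model}:
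\begin{itemize}
\item Horizontal needles $[x,x+1]\times\{y\}$ and vertical needles $\{x\}\times[y,y+1]$ arrive according to two independent Poisson processes of unit intensity in $(x,y,s)\in\R^2\times[0,\infty)$.
\item An arriving needle is accepted if it meets no needle accepted earlier.
\end{itemize}
For a horizontal needle we call $x$ its \emph{offset} and $y$ its \emph{height}. The model is again well defined, because chains of nearby arrivals with decreasing times are finite. It never jams.

For $y\in\R$ and $s>0$, let $\alpha_s(y)<0<\beta_s(y)$ be the abscissas nearest to $0$ at which the horizontal line of height $y$ is crossed by vertical needles accepted by time $s$. For fixed $y$ these are finite almost surely, since isolated early arrivals are accepted. Let $\alpha(y)$ and $\beta(y)$ be their limits as $s\to\infty$. The \emph{lane} of the origin and its length are
\begin{equation}
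I=(\alpha(0),\beta(0)),\qquad L=\beta(0)-\alpha(0).
\end{equation}
By stationarity, given $L>0$ the origin is uniformly located in its lane.

On the slow scale, the lane serves as a street for R\'enyi's parking process \cite{Renyi}. Cars $[x,x+1]$ arrive with unit intensity in $(x,t)$, and a car parks if it lies in the street and meets no parked car. Let $M(\ell,t)$ be the expected number of cars parked by time $t\in[0,\infty]$ in a street of length $\ell$.

A lane of length exactly one would spoil this description, because whether a rod fits in it would depend on lattice details that the needle model does not see. Such lanes are not ruled out by a continuity argument, since a single horizontal needle can stop the vertical needles at both ends of a lane. In Section~\ref{sec:lanes} we show that nevertheless
\begin{equation}\label{eq:noatom}
\PP(L=1)=0.
\end{equation}

\section{Main results}\label{sec:results}

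\subsection{Limiting jamming coverage}

\begin{theorem}[Limiting coverage]\label{th:coverage}
Let $\theta^\star(t)=2\,\E\big[L^{-1}M(L,t)\,;\,L>1\big]$. As $k\to\infty$,
\[
\sup_{t\in[0,\infty]}|\theta_k(t)-\theta^\star(t)|\to0 .
\]
In particular, $J_k\to J^\star:=\theta^\star(\infty)$. Moreover $J^\star>0$.
\end{theorem}

Here $M(L,t)/L$ is the covered fraction of the horizontal lane through a typical point, and the factor $2$ accounts for the vertical lanes. The convergence includes $t=\infty$, so the limits of long rods and long times commute.

\subsection{Limiting percolation threshold}

\begin{theorem}[Clusters stay small]\label{th:perc}
There are constants $c_1,c_2>0$ such that the following holds for all sufficiently large $k$ and all $n\ge1$. At time $(\log k)^{1/50}$, the origin lies in a cluster of diameter at least $nk$ with probability at most $c_1\e^{-c_2n}$. In particular, $t_k\ge(\log k)^{1/50}$.
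\end{theorem}

The mechanism is the following. At any fixed time, a stack of parallel rods is cut into thin slices by the rows or columns in which nothing has arrived yet. A long path must therefore switch orientation many times, and it can do so only where the tip of one rod touches the side of another. A square of side $k$ contains order $k$ slices, but on average only a bounded number of such contacts. The contacts are far from independent, and the main work is to show that they do not line up into chains.

\begin{corollary}\label{cor:ratio}
As $k\to\infty$, $p_k\to J^\star$ and $p_k/J_k\to1$.
\end{corollary}

\begin{proof}
For fixed $t$ and large $k$, Theorem~\ref{th:perc} gives $\theta_k(t)\le p_k\le J_k$. Apply Theorem~\ref{th:coverage}, and note that $\theta^\star(t)\uparrow J^\star$ as $t\to\infty$ by monotone convergence.
\end{proof}

\section{Proof of Theorem~\texorpdfstring{\ref{th:coverage}}{3.1}}\label{sec:coverage}

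We first show that a lane becomes inaccessible to vertical needles in finite time, except near its ends. This reduces the theorem to a comparison that involves finitely many arrivals.

\medskip\noindent{\bf Notation.}
Distances are taken in the maximum norm, and `w.h.p.' means with probability tending to one as $k\to\infty$. We use two standard facts.
\begin{enumerate}[(F1)]
\item Almost surely, a counting process with a continuous compensator tends to infinity if and only if its compensator does \cite{LS}.
\item If a random measurable set $E\subset\R$ has a translation-invariant law, then almost surely on $\{0\in E\}$ the point $0$ is a Lebesgue density point of $E$. This follows from the density theorem and Fubini's theorem.
\end{enumerate}
We apply (F1) simultaneously to all boxes of needle positions with rational corners. The number of needles accepted in such a box has intensity equal to the area of the positions in it that are not yet blocked. We discard the null event that two horizontal arrivals share an offset or a height, or that one has height $0$.

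\subsection{Shielding}

A horizontal needle \emph{straddles} $x$ if $x$ is interior to its horizontal range. A point $(x,y)$ is \emph{shielded} if two accepted horizontal needles straddle $x$, one above and one below the point, and their heights differ by less than one. No accepted vertical needle, earlier or later, passes through a shielded point. At each time the shielded points of a horizontal line form an open set.

\begin{lemma}\label{lem:shield}
Almost surely on $\{L>1\}$, every compact subset of $I\times\{0\}$ is shielded at some finite time.
\end{lemma}

\begin{proof}
For rational $a<b$, let $E_{ab}$ be the set of heights $y$ for which $[a,b]\times\{y\}$ never meets an accepted vertical needle. Given $x\in I$, choose rationals with $a<x<b$, $[a,b]\subset I$ and $b-a>1$. Then $0\in E_{ab}$, so by (F2) the set $E_{ab}$ has positive measure in both $(0,\frac12)$ and $(-\frac12,0)$. There is a rational interval $O$ of offsets for which a needle straddles $x$ and has its range in $[a,b]$. Almost all positions in $O\times E_{ab}$ are never blocked. By (F1), needles are accepted in $O\times(0,\frac12)$ and in $O\times(-\frac12,0)$, and they shield $(x,0)$. Compactness completes the proof.
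\end{proof}

\subsection{Coupling the two time scales}

Let $\Pi$ be a Poisson process of unit intensity on $\R\times[0,\infty)$, independent of the needle model. Use it to run the parking process in $I$, and let $U\in(0,\infty]$ be the time at which a car covers the origin.

We build the lattice process for every $k$ from the same randomness. A point $(x,t)\in\Pi$ makes the horizontal rod with first site $(\lfloor kx\rfloor,0)$ ring at time $t$. A needle arrival $(x,y,s)$ makes the rod of the same orientation with first site $(\lfloor kx\rfloor,\lfloor ky\rfloor)$ ring at time $s/k$, unless that rod is a horizontal rod in row $0$. The resulting clocks are independent and have rate $1/k$. Let $U_k$ be the time at which a horizontal rod covers the origin.

\begin{claim}\label{cl:coupling}
Almost surely, $U_k=U$ for all sufficiently large $k$.
\end{claim}

\begin{proof}
Fix a time $s^*$ and a bounded region. Consider the needle arrivals in the region before $s^*$, together with all arrivals reached from them by steps of length at most $3$ with decreasing times. This set is almost surely finite and in general position. For large $k$, each of its needles has a corresponding rod, two of these rods overlap exactly when the needles meet, and no nearby point of $\Pi$ arrives before time $s^*/k$. Hence, for large $k$, the two models make the same decisions in the region up to needle time $s^*$. Almost surely this holds for all $s^*$ and all regions.

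By \eqref{eq:noatom} there are two cases. If $L<1$, choose $s^*$ with $\beta_{s^*}(0)-\alpha_{s^*}(0)<1$. For large $k$, two vertical rods then confine the origin to fewer than $k$ sites of its row, and $U_k=U=\infty$.

If $L>1$, there is almost surely a finite time $t^*$ at which all gaps of the parking process are strictly shorter than one. Consider the origin, the endpoints of $I$, and the endpoints of the cars that arrive within distance $2$ of $I$ by time $t^*$. These finitely many points are almost surely distinct. Choose $\varepsilon>0$ so that they are more than $10\varepsilon$ apart and all final gaps are shorter than $1-10\varepsilon$. By Lemma~\ref{lem:shield}, we can choose $s^*$ so that $\alpha_{s^*}(0)$ and $\beta_{s^*}(0)$ are within $\varepsilon$ of the endpoints of $I$, and all points of $I$ at distance at least $\varepsilon$ from its endpoints are shielded at time $s^*$.

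For large $k$, the rescaled row $0$ is then crossed by vertical rods within $2\varepsilon$ of both endpoints of $I$ before any of the cars arrives. The rods corresponding to the shielding needles prevent every crossing further than $2\varepsilon$ inside $I$. By induction over the arrivals up to $t^*$, a horizontal rod is accepted between the two vertical rods exactly when the corresponding car parks, and it covers the origin exactly when the car does. After $t^*$ no further rod fits there. Thus $U_k=U$.
\end{proof}

By symmetry, $\theta_k(t)=2\PP(U_k\le t,\,U_k<\infty)$. Since the origin is uniformly located in its lane, $\theta^\star(t)=2\PP(U\le t,\,U<\infty)$. Claim~\ref{cl:coupling} gives $\sup_t|\theta_k(t)-\theta^\star(t)|\le2\PP(U_k\ne U)\to0$. Finally, with positive probability the first four arrivals within distance $5$ of the origin are horizontal and shield $[-0.6,0.6]\times\{0\}$. Hence $\PP(L>1)>0$ and $J^\star>0$.\qed

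\section{Proof of Theorem~\texorpdfstring{\ref{th:perc}}{3.2}}\label{sec:perc}

The usual bounds on the range of dependence in \RSA{} are not uniform in $k$ on the slow scale. We therefore prove an estimate in a finite box that holds however the outside interferes, and combine many boxes at the end. Throughout this section,
\begin{equation}\label{eq:par}
T=3(\log k)^{1/50},\qquad m=\lceil\e^{T^2}\rceil,\qquad \tau=m^{-2},\qquad \gamma=(\log k)^{-1/4}.
\end{equation}
Note that $m=k^{o(1)}$ and $\log(T/\tau)\le3T^2$ for large $k$.

\subsection{Adsorption in a box}

Fix an even integer $R>200$ and put $B_j=[-(R+j)k,(R+j)k]^2\cap\Z^2$. In the \emph{box process} only the rods contained in $B_5$ have clocks. A rod is \emph{free} if all its sites are vacant. When a rod rings, it is rejected if it is not free, and accepted if it is free and contained in $B_4$. In the remaining case the decision is made by a \emph{rule}, which is an arbitrary function of the sequence of rods that have rung so far, including the current one.

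A rod is \emph{inner} if it meets $B_0$. A configuration is \emph{bad} if the union of its accepted inner rods contains a connected set of diameter at least $Rk/2$.

\begin{proposition}[Box estimate]\label{prop:box}
For every $\varepsilon>0$ there is an $R$ such that, for all sufficiently large $k$ and every rule, the configuration at time $T$ is bad with probability at most $\varepsilon$.
\end{proposition}

In the proof, $C$ denotes a constant depending only on $R$, all estimates are uniform in the rule, and $(\F_t)$ is the filtration of the clocks. Definitions and arguments given for horizontal rods apply to vertical rods with the axes exchanged.

\subsection{Strands and contacts}

A \emph{strand} is a maximal connected family of parallel inner rods accepted by time $T$.

\begin{lemma}\label{lem:strands}
With probability at least $1-\varepsilon_R-o(1)$, where $\varepsilon_R\to0$ as $R\to\infty$, every horizontal strand occupies fewer than $m$ rows and at most $\sqrt R\,k$ columns, and likewise for vertical strands.
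\end{lemma}

\begin{proof}
A row of $B_5$ has no horizontal ring by time $T$ with probability at least $\e^{-CT}$, independently of the other rows. Since $Ck\exp(-m\e^{-CT})\to0$, w.h.p.\ every $m$ consecutive rows include such a row. This bounds the number of rows.

Tile the lattice by squares of side $\lfloor k/4\rfloor$. Call a square meeting $B_1$ a \emph{barrier} if exactly one ring occurs by time $1/k$ among the rods within distance $2k$ of it, and that ring belongs to a vertical rod whose middle site (the lower one, if there are two) is in the square. This rod is accepted, and it meets every row within distance $k/5$ of the square. A square is a barrier with probability bounded below by an absolute constant, independently for squares more than $6k$ apart. Hence, except with probability $O(R^2\e^{-c\sqrt R})$ for an absolute $c>0$, every horizontal run of $\lceil\sqrt R\rceil$ such squares contains a barrier. A horizontal strand with fewer than $m$ rows cannot pass a barrier, and this bounds the number of columns.
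\end{proof}

The horizontal rod with sites $(x+1,y),\dots,(x+k,y)$ has \emph{line} $y$ and \emph{ends} $x$ and $x+k+1$. These three numbers are its \emph{coordinates}. Two coordinates are \emph{close} if they refer to the same axis and differ by at most $m$. The rod \emph{points at} each vertical rod that contains $(x,y)$ or $(x+k+1,y)$. We write $r\to q$ if $r$ and $q$ are inner and $r$ points at $q$.

A \emph{contact} is a pair $r\to q$ of rods accepted by time $T$, and $r$ is its \emph{probe}. The contact \emph{involves} the strands of $r$ and $q$. Two distinct strands can touch only through a contact. If a contact involves a strand $S$, then a coordinate of its probe is one of the lines of $S$. This coordinate is the line of the probe if the probe belongs to $S$, and an end otherwise.

A probe is \emph{early} if it is accepted by time $\tau$, and \emph{late} otherwise. We shall exclude three coincidences:
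\begin{enumerate}
\item[$A_1$:] two distinct early probes have close coordinates;
\item[$A_2$:] the line of a late probe is close to a coordinate of another probe;
\item[$A_3$:] a late probe has a contact at each of its ends, and one of these ends is close to a coordinate of an earlier probe.
\end{enumerate}

\begin{lemma}\label{lem:chain}
If the conclusion of Lemma~\ref{lem:strands} holds and none of $A_1,A_2,A_3$ occurs, then the configuration at time $T$ is not bad.
\end{lemma}

\begin{proof}
Suppose that two contacts involve a common strand and have distinct probes $r$ and $r'$, with $r'$ accepted later. These probes have close coordinates. Since $A_1$ fails, $r'$ is late. Since $A_2$ fails, the close coordinate of $r'$ is an end. Since $A_3$ fails, $r'$ is the probe of only one contact. Any other contact involving the strand of $r'$ would therefore have a different probe, with a coordinate close to the line of $r'$, and this would give $A_2$. So the strand of $r'$ is involved in exactly one contact.

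Now suppose that $S_0,\dots,S_5$ are distinct strands, and that the contact $e_i$ involves $S_{i-1}$ and $S_i$. Each of $S_1,\dots,S_4$ is involved in two contacts. By the previous paragraph, $e_2$ and $e_3$ have the same probe, which must lie in $S_2$. Likewise $e_3$ and $e_4$ have the same probe, which must lie in $S_3$. This is a contradiction. Any two connected strands are thus joined by a chain of at most five strands, and every connected set has diameter at most $5\sqrt R\,k+4<Rk/2$.
\end{proof}

\subsection{Weights and exposure}

Whether a rod is a probe depends on the future, and we handle this with weights. A rod is \emph{alive} at time $t$ if it is accepted or free. A rod that is alive was alive at all earlier times. Put
\[
w_t(q)=\begin{cases}1&\text{if $q$ is accepted by time $t$,}\\ T/k&\text{if $q$ is free at time $t$,}\\ 0&\text{otherwise.}\end{cases}
\]
A free rod can be accepted only if its own clock rings. Hence, for distinct rods $q_i$ and $t\le t'\le T$,
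\begin{equation}\label{eq:weights}
\PP(q_1,\dots,q_j\text{ are accepted by time }T\mid\F_t)\le\prod_{i}w_t(q_i),\qquad \E[w_{t'}(q_1)\mid\F_t]\le2w_t(q_1).
\end{equation}
The same bounds hold with $w_{t-}$ if we condition on the past and on a ring, at time $t$, of a rod that is not among the $q_i$.

\begin{lemma}\label{lem:W}
Let $W_t$ be the sum of $w_t(q)$ over all pairs $r\to q$ with $r$ accepted by time $t$. Then $\E W_t\le CT^2$ for $t\le T$.
\end{lemma}

\begin{proof}
We begin with two deterministic bounds. First, accepted rods point at no more than $Ck$ free inner rods. Indeed, take two free vertical rods in the same rows, both pointed at from the left by accepted rods. Their columns are more than $k$ apart, since otherwise the rod pointing at the right one would meet the left one. Second, at most $Ck$ free inner rods point at accepted rods. Indeed, two free rods in one row that are each followed by an occupied site are disjoint.

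Call $q$ \emph{marked} once some accepted $r$ satisfies $r\to q$. By the two bounds, the expected number of marked accepted rods grows at rate at most $C$. By the first bound, the marked free rods have total weight at most $CT$. The total weight $W'_t$ of the marked rods thus has $\E W'_t\le CT$.

Each further pair $r\to q$ requires a ring of one of the $2k$ rods pointing at $q$, after $q$ has been marked. Such rings occur at rate at most $2$, so \eqref{eq:weights} gives
\[
\E W_t\le\E W'_t+4\int_0^t\E W'_u\,\dif u\le CT^2.\qedhere
\]
\end{proof}

A \emph{horizontal anchor} is a site of $B_0$ whose first coordinate is a multiple of $k$. Every inner horizontal rod contains exactly one, which we call its anchor. There are at most $C$ anchors in each row. From a horizontal anchor $o$, visit $o$ and the next $k$ sites to its right, stopping before the first occupied site. Let $K^+_t(o)$ be the number of free vertical rods through the visited sites at time $t$. Define $K_t^-(o)$ in the same way to the left, and call $K_t(o)=K^+_t(o)+K^-_t(o)$ the \emph{exposure} of $o$.

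\begin{lemma}\label{lem:K}
For every horizontal anchor $o$, every integer $n\ge1$ and every $t\in(0,T]$,
\begin{equation}\label{eq:Ktail}
\PP(K_t(o)\ge2n)\le2\e^{-nt/k},\qquad\text{and hence}\qquad \E\big[K_t(o)^2\big]\le Ck^2/t^2.
\end{equation}
Moreover, with the first sum taken over the free horizontal rods containing $o$,
\begin{equation}\label{eq:Ksum}
\sum_{r}\ \sum_{q:\,r\to q}w_t(q)\le2+\frac{T K_t(o)}{k}.
\end{equation}
\end{lemma}

\begin{proof}
The process $K^+_t(o)$ is nonincreasing. While it is at least $n$, consider the $n$ counted rods whose columns are nearest to $o$, breaking ties in a fixed way. If one of them rings, it is accepted, and $K^+_t(o)$ drops below $n$. This happens at rate $n/k$, so $\PP(K^+_t(o)\ge n)\le\e^{-nt/k}$. The same holds for $K^-_t(o)$, which proves \eqref{eq:Ktail}.

In each direction, at most one free rod through $o$ points at an accepted rod. Each free rod $q$ in \eqref{eq:Ksum} is counted by $K_t(o)$ and occurs for only one $r$. This proves \eqref{eq:Ksum}.
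\end{proof}

\subsection{Pinched rods}

An inner rod is \emph{pinched} if, at time $\tau$, it is free and points at an alive inner rod at each end. The next lemma says that few pinched rods fit between the same two walls.

\begin{lemma}\label{lem:pinched}
W.h.p., for every $a\in\Z$, the pinched rods with an end within $m$ of $a$ have at most $C\gamma k$ distinct anchors.
\end{lemma}

\begin{proof}
It suffices to treat horizontal rods and right ends. Put $t_0=k^{-3/4}<\tau$. We establish three properties of the process up to time $t_0$, and then deduce the lemma from them.

\smallskip\noindent{\bf Distinct ends.}
The expected number of pairs of horizontal rods that ring by time $t_0$ and have right ends within $2m$ of each other is at most $Ck^2\cdot mk\cdot(t_0/k)^2=Cmk^{-1/2}$. So w.h.p.\ there is no such pair.

\smallskip\noindent{\bf Few exceptional anchors.}
Let $\eta_t(o)$ be the number of free horizontal rods containing the anchor $o$. It is nonincreasing, and $\eta_0(o)=k$. For it to drop to a given value $j\ge1$, a rod must cover one of two specified sites, which happens at rate at most $4$. Let $Z_t=\eta_t(o)^{-1/2}$ if $\eta_t(o)\ge1$, and $Z_t=0$ otherwise. The drift of $Z_t$ is at most $4\sum_{1\le j<\eta_t(o)}j^{-1/2}\le8\eta_t(o)Z_t$, so
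\[
Z_t\exp\Big(-8\int_0^t\eta_u(o)\,\dif u\Big)
\]
is a supermartingale starting from $k^{-1/2}$. Call $o$ \emph{exceptional} if $\eta_{t_0}(o)\ge1$ and $\int_0^{t_0}\eta_u(o)\,\dif u\le\frac1{100}\log k$. In that case $\eta_{t_0}(o)\le k^{3/4}\log k$ by monotonicity, and therefore
\[
\PP(o\text{ is exceptional})\le k^{-1/2}\,k^{3/8}(\log k)^{1/2}\,k^{8/100}=o(\gamma).
\]
So w.h.p.\ there are at most $\gamma k$ exceptional anchors.

\smallskip\noindent{\bf Rich blocks receive a rod.}
Split the anchors into at most $C/\gamma$ blocks, each consisting of at most $\gamma k$ consecutive anchors of one column. Call a block \emph{rich} if it contains at least $\gamma^2k$ non-exceptional anchors with $\eta_{t_0}(o)\ge1$. The number of accepted horizontal rods anchored in a block has compensator $\Gamma_t=k^{-1}\sum_o\int_0^t\eta_u(o)\,\dif u$, where $o$ runs over the block. For a rich block, $\Gamma_{t_0}\ge\frac1{100}\sqrt{\log k}$. The product of $\e^{\Gamma_t}$ and the indicator that no such rod has been accepted is a martingale. So a given block is rich and has received no rod by time $t_0$ with probability at most $\exp(-\frac1{100}\sqrt{\log k})$. Thus w.h.p.\ every rich block receives a rod by time $t_0$.

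\smallskip
Assume these three properties. Fix $a$ and one of the at most $C$ columns of anchors. Consider the pinched horizontal rods that are anchored in this column and have their right end within $m$ of $a$. Call the alive rods at which they point \emph{left walls} and \emph{right walls}, and let $Y$ be the set of rows met by both a left wall and a right wall. All the pinched rods under consideration lie in rows of $Y$. Walls have length $k$, so $Y$ is a union of at most $C$ intervals. Hence at most $C$ blocks of the column have rows both inside and outside $Y$.

An accepted horizontal rod anchored in this column, in a row of $Y$, lies between a left wall and a right wall if it is accepted by time $t_0$. Its right end is then within $m$ of $a$. By the first and third properties, at most one rich block has all its rows in $Y$. Since the anchor of a pinched rod has $\eta_{t_0}(o)\ge1$, the number of anchors in question is at most
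\[
(C+1)\gamma k+\frac C\gamma\,\gamma^2k+\gamma k\le C'\gamma k .\qedhere
\]
\end{proof}

\subsection{Excluding the coincidences}

By Lemmas~\ref{lem:strands} and~\ref{lem:chain}, Proposition~\ref{prop:box} follows from the next three claims.

\begin{claim}
$\PP(A_1)\to0$.
\end{claim}

\begin{proof}
On $A_1$ there are a contact $r\to q$ and a rod $r'$, accepted after $r$ and by time $\tau$, that has a coordinate close to one of $r$. For given $r$ there are at most $Cmk$ possible rods $r'$, each ringing at rate $1/k$. If $r'\ne q$ rings at time $t$, then $q$ is accepted by time $T$ with conditional probability at most $w_{t-}(q)$. If $r'=q$, then $q$ is free just before it rings, and its rate $1/k$ is at most $w_{t-}(q)$. By Lemma~\ref{lem:W},
\[
\PP(A_1)\le Cm\int_0^\tau\E W_t\,\dif t\le CT^2m\tau\to0.\qedhere
\]
\end{proof}

\begin{claim}
$\PP(A_2)\to0$.
\end{claim}

\begin{proof}
Put $t_1=k^{-1/4}<\tau$ and $D=\lceil k^{5/8}\rceil$. Let $\mathcal C_1$ be the set of rods $r$ that are free at time $t_1$ and satisfy $r\to q$ for some $q$ alive at that time. We first bound its size. Consider a horizontal $r\in\mathcal C_1$ that points to the right at such a $q$, and look at the $D$ sites that follow $r$ in its row at time $t_1$.
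\begin{itemize}
\item If one of these sites is occupied, then $r$ ends within distance $D$ of the first occupied site to the right of its anchor. There are at most $D$ such rods for each anchor.
\item If all are vacant, then $q$ is free, and so are the translates of $r$ by $1,\dots,D$ sites to the right. They all meet $q$, so they are counted by $K_{t_1}(o')$, where $o'$ is the vertical anchor of $q$. Different rods $r$ with the same $o'$ lie in different rows. So there are at most $K_{t_1}(o')/D$ of them.
\end{itemize}
By \eqref{eq:Ktail}, $\E|\mathcal C_1|\le CkD+Ck^2/(t_1D)\le Ck^{13/8}$.

Let $\mathcal C$ consist of $\mathcal C_1$ and the inner rods accepted by time $t_1$. Every probe belongs to $\mathcal C$. By \eqref{eq:weights}, the sum $N=\sum_{r\in\mathcal C}w_\tau(r)$ satisfies
\[
\E N\le Ckt_1+CTk^{5/8}\le Ck^{3/4}.
\]
By \eqref{eq:Ktail}, w.h.p.\ all exposures at time $\tau$ are at most $k(\log k)^2/\tau$. Condition on $\F_\tau$ and assume this bound. The right side of \eqref{eq:Ksum} at time $\tau$ is then $k^{o(1)}$.

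On $A_2$ there are $r\in\mathcal C$, a rod $r'\ne r$ that is free at time $\tau$, and a rod $q'$ with $r'\to q'$. All of them are accepted by time $T$, and $r'$ lies in one of at most $Cm$ lines determined by $r$. By \eqref{eq:weights} and \eqref{eq:Ksum}, the triples with $q'\ne r$ have total conditional probability at most $N\cdot Cm\cdot(T/k)\cdot k^{o(1)}$. If $q'=r$, there are at most two choices of $r'$ in each line, and the total is at most $N\cdot Cm\cdot T/k$. Taking expectations gives $\PP(A_2)\le k^{-1/4+o(1)}+o(1)$.
\end{proof}

\begin{claim}
$\PP(A_3\setminus A_2)\to0$.
\end{claim}

\begin{proof}
Call an anchor $o$ \emph{heavy} at time $t$ if $K_t(o)>\gamma^{-1/2}k/t$. For a heavy anchor the right side of \eqref{eq:Ksum} is at most $3TK_t(o)/k$, and \eqref{eq:Ktail} gives $\E[K_t(o);\,o\text{ heavy}]\le C\gamma^{1/2}k/t$. There are at most $Ck$ anchors, and each rod rings at rate $1/k$. So the expected number of late probes whose anchor is heavy just before their acceptance is at most
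\begin{equation}\label{eq:heavy}
\int_\tau^T\frac{CT\gamma^{1/2}}{t}\,\dif t\le CT^3\gamma^{1/2}.
\end{equation}
For an anchor that is not heavy, the right side of \eqref{eq:Ksum} is at most $3T\gamma^{-1/2}/t$.

On $A_3\setminus A_2$, let $r'$ be the late probe, and let $r\to q$ be a contact of the earlier probe. Then $r'$ is pinched. Also $r'\ne q$, since otherwise the line of $r'$ would be an end of $r$ and $A_2$ would occur. As $r'$ has two contacts, it has one $r'\to q'$ with $q'\ne q$. We may therefore apply \eqref{eq:weights} to $q$ and $q'$ at the time when $r'$ rings.

The event in Lemma~\ref{lem:pinched} is $\F_\tau$-measurable, and on it there are at most $C\gamma k$ possible anchors of $r'$ for each $r$. On that event, the expected number of tuples $(r,q,r',q')$ for which the anchor of $r'$ is not heavy is thus at most
\begin{equation}\label{eq:light}
\int_\tau^T\E W_t\cdot\frac{C\gamma k}{k}\cdot\frac{3T\gamma^{-1/2}}{t}\,\dif t\le CT^5\gamma^{1/2}.
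\end{equation}
By \eqref{eq:par}, both \eqref{eq:heavy} and \eqref{eq:light} are $O((\log k)^{1/10-1/8})$, which tends to zero.
\end{proof}

\subsection{From one box to the whole lattice}

We return to the process on $\Z^2$ and finish with a block argument of the usual Peierls type \cite{Grimmett}. Dynamic programming takes the place of independence.

Fix a small $\varepsilon>0$ and take $R$ from Proposition~\ref{prop:box}. Let $\mathcal R$ be the set of rods contained in $B_5$, and put $n^*=\lceil 2T|\mathcal R|/(3k)\rceil$. W.h.p.\ the rods of $\mathcal R$ ring at most $n^*$ times by time $T/3$, and at least $n^*$ times by time $T$.

A \emph{history} $h$ is a finite sequence of rods of $\mathcal R$, each with a decision allowed in the box process. For a history of length $n^*$, let $V(h)$ be the indicator that its configuration is bad. For shorter histories define recursively
\begin{equation}\label{eq:value}
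V(h)=\frac1{|\mathcal R|}\sum_{r\in\mathcal R}\ \max_{d}\,V\big(h,(r,d)\big),
\end{equation}
where the maximum is over the allowed decisions. Then $V(\emptyset)$ is the probability that the configuration is bad after $n^*$ rings under a maximizing rule. So $V(\emptyset)\le2\varepsilon$ for large $k$. A bad configuration stays bad, so $V(h)=1$ whenever $h$ is already bad.

For $z\in\Z^2$, the rings and decisions of the infinite process for the rods contained in $Rkz+B_5$ form a history, up to translation. Indeed, a rod that is not contained in this box cannot meet $Rkz+B_4$. Let $V_z(t)$ be the value of this history at time $t$, stopped after $n^*$ rings. Call $z$ \emph{bad} if its box is bad at time $T/3=(\log k)^{1/50}$.

Take $j$ points $z$ at mutual distance at least $3$, so that their boxes are disjoint. A ring changes at most one of the corresponding values $V_z$, and by \eqref{eq:value} each has nonpositive drift. Their product is therefore a supermartingale, and so is the product over any subset of them. If $z$ is bad, then either $V_z(T/3)=1$ or its box has had more than $n^*$ rings. The events of the second kind are independent and have probability at most $2\varepsilon$ for large $k$. If all $j$ points are bad, at least half of them are of the same kind. Hence
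\begin{equation}\label{eq:product}
\PP(\text{all $j$ points are bad})\le2^{j+1}(2\varepsilon)^{j/2}.
\end{equation}

Suppose that at time $T/3$ the cluster of the origin has diameter at least $nk$, where $n>4R$. If it visits the cell $Rkz+[-Rk/2,Rk/2)^2$, then it also leaves $Rkz+B_0$, so $z$ is bad. There is therefore a self-avoiding path of $i=\lfloor n/(4R)\rfloor$ bad points starting at $0$. There are at most $4^i$ such paths, and each contains at least $i/25$ points at mutual distance at least $3$. If $\varepsilon$ is a sufficiently small absolute constant, \eqref{eq:product} bounds the total probability by $2\cdot2^{-i}$. This proves Theorem~\ref{th:perc}.\qed

\section{Lane lengths in the needle model}\label{sec:lanes}

It remains to prove \eqref{eq:noatom}. We show that lanes of unit length would force the offsets of nearby horizontal needles to be monotone in the height. Vertical needles then have infinitely many chances to cut through the resulting staircase.

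\begin{proposition}\label{prop:noatom}
$\PP(L=1)=0$.
\end{proposition}

\begin{proof}
Let $E$ be the set of heights $y$ with $\alpha(y)<0<\beta(y)=\alpha(y)+1$, and let $E'$ be the set of density points of $E$ that belong to $E$. By stationarity and (F2), it suffices to prove that $\PP(0\in E')=0$. Let $\mathcal H$ be the set of horizontal needles with offset in $(-1,0)$ that are ever accepted.

\smallskip\noindent{\bf Needles accumulate.}
Fix $y$ and put $\eta_s=\beta_s(y)-\alpha_s(y)-1$. Almost surely on $\{y\in E\}$, the process $\eta_s$ is positive and tends to zero, so it jumps infinitely often. Each jump is caused by a vertical arrival that crosses height $y$ inside the current lane and within $\eta_{s-}$ of one of its ends. Such arrivals occur at rate at most $2\max(\eta_{s-},0)$. By (F1), $\int_1^\infty\eta_s\,\dif s=\infty$. Almost surely this holds for almost every $y\in E$.

For large $s$, the quantity $\eta_s$ is the length of the set of offsets in $(-1,0)$ that no vertical needle blocks at height $y$. By (F1) again, $\mathcal H$ has infinitely many needles with heights in any rational interval that meets $E$ in positive measure. Thus the heights of $\mathcal H$ accumulate at every $z\in E'$, both from above and from below.

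\smallskip\noindent{\bf Offsets are ordered.}
Let $z\in E'$. Call $z$ \emph{rising} if no accepted horizontal needle with height in $(z,z+1)$ straddles $\alpha(z)$, and none with height in $(z-1,z)$ straddles $\beta(z)$. Call it \emph{falling} if this holds with $\alpha$ and $\beta$ exchanged.

The points $(\alpha(z),z)$ and $(\beta(z),z)$ are limits of crossing points, so they are never shielded. With at most one exception, each needle of $\mathcal H$ straddles $\alpha(z)$ or $\beta(z)$. Suppose that needles straddling $\alpha(z)$ accumulate at $z$ from below. Then no accepted needle with height in $(z,z+1)$ straddles $\alpha(z)$. So needles straddling $\beta(z)$ accumulate from above, and $z$ is rising. In the other case $z$ is falling, by the same argument. Reflection in the vertical axis exchanges the two cases, so it suffices to exclude the event that $0\in E'$ is rising. We work on this event from now on.

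For a rising $z$, the needles of $\mathcal H$ satisfy
\begin{equation}\label{eq:order}
\text{offset}\le\alpha(z)\ \text{ at heights in }(z-1,z),\qquad \text{offset}\ge\alpha(z)\ \text{ at heights in }(z,z+1).
\end{equation}
For a falling $z$ the inequalities are reversed. Comparing a needle just below $\min(0,z)$ with one just above $\max(0,z)$ shows that every $z\in E'\cap(-\frac12,\frac12)$ is rising. Since $\mathcal H$ has needles between any two such heights, $\alpha$ is nondecreasing on this set.

\smallskip\noindent{\bf A vertical needle gets through.}
Consider the needles of $\mathcal H$ accepted by time $s$. Among those with heights in $(0,\frac12)$, let $y_+$ be the least height and $u$ the least offset. Among those with heights in $(-\frac12,0)$, let $y_-$ be the greatest height and $d$ the greatest offset. Put $b=y_+-y_-$ and $\delta=u-d$. On our event these quantities are defined for large $s$, with $\delta>0$ and $b\to0$. Whenever they are defined and $\delta>0$, let $G_s$ be the event that, during $(s,s+1/(b\delta)]$,
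\begin{enumerate}[(i)]
\item no horizontal needle arrives with offset in $[d,u]$ and height in $[-2b,2b]$;
\item a vertical needle arrives with abscissa in $(d+\delta/2,u)$ and lower end in $(y_-+b/8,y_-+b/4)$;
\item a vertical needle arrives with abscissa in $(d+1,d+1+\delta/2)$ and upper end in $(y_+-b/4,y_+-b/8)$.
\end{enumerate}
Given the past, $G_s$ has probability $\e^{-4}(1-\e^{-1/16})^2$. Starting at time $1$, test $G_s$ whenever it is defined, and make the next attempt one time unit after the test ends. If $G_s$ is not defined, simply wait one time unit. By L\'evy's conditional Borel--Cantelli lemma, almost surely on our event $G_s$ occurs for arbitrarily large $s$.

Since $0$ is a density point, we can take such an $s$ for which $b<\frac14$ and $E'$ meets every subinterval of $(-2b,2b)$ of length $b/8$. Choose $z^*\in E'\cap(y_-+b/4,y_+-b/4)$. Reflection in the origin preserves rising heights and exchanges (ii) with (iii), so we may assume that $\alpha(z^*)\le d+\delta/2$. Choose also
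\[
z\in E'\cap(y_-,y_-+b/8),\qquad z'\in E'\cap(y_+,2b).
\]
By \eqref{eq:order}, we have $d\le\alpha(z)\le\alpha(z^*)$ and $\alpha(z')\ge u$.

The needle in (ii) has abscissa $x\in(\alpha(z^*),u)\subset(\alpha(z^*),0)$ and crosses height $z^*$. By the definition of $\alpha(z^*)$ it is rejected. So it meets a previously accepted horizontal needle $h$, whose height $y$ lies in $(z,z^*+1)$. Since $z$ and $z^*$ are rising, $h$ does not straddle $\alpha(z)$ if $y<z+1$, and does not straddle $\alpha(z^*)$ if $y>z^*$. The range of $h$ contains $x$, so in either case its offset lies in $[d,u)$. In particular $h\in\mathcal H$.

If $y\le2b$, then $h$ was accepted by time $s$, by (i). As $y>y_-$, its height lies in $(0,\frac12)$, so its offset is at least $u$. If $y>2b$, then $y\in(z',z'+1)$, and by \eqref{eq:order} its offset is at least $\alpha(z')\ge u$. Both cases are contradictory, so our event has probability zero.
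\end{proof}

\section{Discussion}\label{sec:discussion}

We described the deposition of long rods by a needle model that creates lanes, followed by one-dimensional parking inside those lanes. This identifies the limiting coverage at all times, including the jammed state. We also showed that the lanes remain disconnected until the coverage is asymptotically that of the jammed state. The slow growth of $p_k/J_k$ seen in simulations thus ends at $1$. This complements the theorem of Kondrat, Koza and Brzeski \cite{KKB}: jammed rods always percolate, but the range of coverages over which they do so shrinks to a point.

Several quantitative questions remain. Theorem~\ref{th:coverage} expresses $J^\star$ through the law of $L$, for which we have no closed form, so the value $J^\star\approx0.66$ still rests on simulation \cite{Bonnier}. Our argument gives no rate of convergence, because Proposition~\ref{prop:noatom} does not bound the probability that $L$ is slightly larger than one. Finally, the exponent $1/50$ in Theorem~\ref{th:perc} is not optimized, and we have proved no upper bound on $t_k$. Heuristically, the last empty rows of a domain disappear at times of order $\log k$, and we conjecture that this is the order of $t_k$.

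\end{document}
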